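\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\renewcommand{\d}{\,\mathrm d}

\title{Posterior contraction without a priori smoothness bounds for severely ill-posed nonlinear inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gaussian priors in nonlinear inverse problems that are only logarithmically stable. Existing consistency proofs for such problems shrink the prior with the sample size or confine it to a smoothness ball. We show that both devices can be dropped. For the recovery of the initial state of the two-dimensional Navier--Stokes equations from a later observation, one fixed Gaussian prior is consistent at every initial state of finite energy, and attains the minimax rate simultaneously over a range of Sobolev classes. For the Calder\'on problem with complex admittivity, a fixed Whittle--Mat\'ern prior, subject only to pointwise ellipticity bounds, is consistent at every truth in its reproducing kernel Hilbert space. The proofs rest on lower bounds for the prior mass near the whole set of parameters that reproduce the true data.
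\end{abstract}

\section{Introduction}

In data assimilation and in electrical impedance tomography, fine features of the unknown have an exponentially small effect on the data. The inverse map then has only a logarithmic modulus of continuity, even on a ball of smooth parameters. The usual Bayesian treatment of both problems starts from a fixed Gaussian prior \cite{CDRS,DS}. It is a basic question whether the resulting posterior distribution finds the true parameter as the amount of data grows.

For linear problems in which the prior and the forward operator are simultaneously diagonal, explicit formulas give the answer \cite{KVZ,ASZ}. For nonlinear problems, the available theory follows Monard, Nickl and Paternain \cite{MNP}; see also \cite{Nickl}. The prior is multiplied by a negative power of the sample size $N$, and the truth is assumed to lie in the reproducing kernel Hilbert space (RKHS). The posterior then stays in a fixed smoothness ball, where a conditional stability estimate applies. In this way logarithmic rates were proved for the Calder\'on problem \cite{AN}, inverse scattering \cite{FKW} and the Navier--Stokes equations \cite{NT}. Recent extensions of the theory keep the rescaling \cite{SS,LZJ,Jambhale}.

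Fan and Jin \cite{FJ} allowed the truth to lie outside the RKHS. Their argument locates the posterior in a ball whose radius is a power of $N$, and the standard argument for an unscaled prior does the same. A logarithmic modulus cannot absorb such a radius. To obtain rates for the parameter they therefore condition the prior on a ball known to contain the truth. They single out as an important problem the development of a theory for general moduli without this constraint \cite[Remarks 3.1 and 4.3]{FJ}.

The present work gives such a theory, with two main consequences.
\begin{itemize}
\item For the Navier--Stokes equations on the two-dimensional torus, the fixed prior $N(0,A^{-\alpha})$ of \cite{CDRS}, with $\alpha>2$, is consistent at \emph{every} initial state in $L^2$. On $H^\beta$ it attains the minimax rate $(\log N)^{-\beta/2}$, for all $0<\beta\le\alpha-2$ at once (Theorem \ref{thm:NS}).
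\item For the Calder\'on problem in dimension $d\ge3$, a fixed, sufficiently smooth complex Whittle--Mat\'ern prior with pointwise ellipticity bounds contracts at a logarithmic rate at \emph{every} admissible truth in its RKHS (Theorem \ref{thm:EIT}).
\end{itemize}
To our knowledge, these are the first results of this kind for fixed Gaussian priors of finite smoothness. For a real-valued prior in the Calder\'on problem we obtain the rate only at almost every truth. Whether it holds there at every smooth truth remains open.

The radius of the ball is governed by the prior mass of the parameters that fit the data. This mass is normally bounded from below by that of a small ball around the truth. For a severely ill-posed problem the bound is very wasteful, because the fitting parameters fill a neighborhood of a curved set of small codimension. We show that its mass is at least $\exp(-(\log N)^C)$. The radius then becomes a power of $\log N$, which a logarithmic modulus can absorb.

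We prove the mass bound in two ways. The first cancels the effect of the high modes by a correction in the low modes, under a hypothesis resembling the cone conditions for inertial manifolds \cite{FST}. The second uses holomorphy. It was suggested by Klartag's theorem on the Gaussian measure of tubes around complex analytic sets \cite{Klartag}, for which we give a local and elementary substitute. The passage from prior mass to posterior mass is classical \cite{GV}.

Section \ref{sec:setting} fixes the setting, and Section \ref{sec:main} states the general theorems. They are proved in Section \ref{sec:proofs} and applied in Section \ref{sec:app}.

\section{Statistical setting}\label{sec:setting}

\subsection{Statistical model and measurement schemes}

Let $\Theta$ be an open subset of a separable Banach space $\B$. Let $\Y_1\subset\Y$ be separable Hilbert spaces with a Hilbert--Schmidt embedding, and let $\G:\Theta\to\Y_1$ be measurable. The data $D_N$ come from either of two schemes.
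\begin{itemize}
\item[(R)] \emph{Random design regression.} Here $\Y=L^2(\mathbb T^d;\mathbb R^q)$ for the uniform distribution $\mu$, and $\Y_1=H^j(\mathbb T^d;\mathbb R^q)$ with $j>d/2$. We observe $X_i\sim\mu$ and $Y_i=\G(F)(X_i)+W_i$ for $i\le N$, where $W_i\sim N(0,I_q)$ and all $X_i,W_i$ are independent.
\item[(W)] \emph{White noise.} We observe $\G(F)+N^{-1/2}\xi$, where $\xi$ is Gaussian white noise on $\Y$. A complex space $\Y$ is regarded here as a real one.
\end{itemize}
Fix the truth $F_0\in\Theta$ and write $\Delta_F=\G(F)-\G(F_0)$. Let $\ell_N(F)$ be the log-likelihood ratio of $F$ against $F_0$. In both schemes,
\begin{gather}
E_{F_0}e^{\ell_N(F)}=1,\qquad E_{F_0}|\ell_N(F)|\le\tfrac N2\|\Delta_F\|_\Y^2+\sqrt N\|\Delta_F\|_\Y,\label{eq:L1}\\
\big|\ell_N(F)+\tfrac N2\|\Delta_F\|_\Y^2\big|\le\sqrt N\,\Xi_N\big(\|\Delta_F\|_{\Y_1}+\|\Delta_F\|_{\Y_1}^2\big),\quad\forall F\in\Theta,\label{eq:L2}
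\end{gather}
where $\Xi_N$ does not depend on $F$ and $\sup_NE\,\Xi_N^2<\infty$. In (W), take $\Xi_N=\|\xi\|_{\Y_1^*}$. In (R), we have $\ell_N(F)=\sum_iW_i\cdot\Delta_F(X_i)-\frac12\sum_i|\Delta_F(X_i)|^2$. Since $H^j$ is an algebra, we may take for $\Xi_N$ a multiple of the sum of the $(H^j)^*$ norms of $N^{-1/2}\sum_iW_i\delta_{X_i}$ and $N^{-1/2}\sum_i(\delta_{X_i}-\mu)$.

\subsection{Priors and posteriors}

Let $\Pi'$ be a centered Gaussian measure on $\B$ with RKHS $\mathcal H$ and $\Pi'(\Theta)>0$. The \emph{fixed prior} is $\Pi=\Pi'(\cdot\mid\Theta)$. In the applications, $\Theta$ is either the whole space or is defined by pointwise ellipticity bounds. When $\Theta=\B$ we also allow $\Pi$ to be the law of $\tau_NF'$, where $F'\sim\Pi'$ and $N^{-1/4}\le\tau_N\le1$. This covers rescaled priors of the type used in \cite{FJ}, and $\tau_N=1$ gives the fixed prior. The posterior distribution is
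\[
\Pi(S\mid D_N)=\int_Se^{\ell_N}\d\Pi\Big/\int_\Theta e^{\ell_N}\d\Pi .
\]
Limits of posterior probabilities are understood in $P_{F_0}$-probability. The posterior \emph{contracts at the rate} $\varepsilon_N$ in a given norm if $\Pi(\|F-F_0\|>M\varepsilon_N\mid D_N)\to0$ for some constant $M$. Constants implied by $\lesssim$ never depend on $N$.

\section{Main results and discussions}\label{sec:main}

The first two theorems use the following growth bound.

\begin{condition}\label{c:growth}
There are $C,p\ge0$ such that $\|\G(F)\|_{\Y_1}\le C(1+\|F\|_\B)^p$ for all $F\in\Theta$.
\end{condition}

\subsection{Contraction at truths of arbitrary regularity}

Let $\Theta=\B=H^0$ be a real Hilbert space with norm $\|\cdot\|$. Let $A$ be a positive self-adjoint operator with an orthonormal eigenbasis $(e_j)$ and nondecreasing eigenvalues $\lambda_j\asymp j^{2/d}$. Put $\|F\|_{H^s}=\|A^{s/2}F\|$, and let $P_k$ be the orthogonal projection onto $V_k=\operatorname{span}\{e_j:\lambda_j\le k^2\}$. The base prior is $\Pi'=N(0,A^{-\alpha})$, so that $\mathcal H=H^\alpha$. In the next two conditions, $\kappa>0$ and $0<c_0\le1\le C_0$ are constants, and $U=\{F:\|F-F_0\|\le1\}$.

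\begin{condition}\label{c:cone}
The map $\G:H^0\to\Y$ is Fr\'echet differentiable, its derivative is bounded on $U$, and for all $F\in U$, $y\in\Y$ and $k\ge1$,
\[
\|(I-P_k)\G'(F)^*y\|\le C_0\|P_k\G'(F)^*y\|+C_0e^{-c_0k^\kappa}\|y\|_\Y .
\]
\end{condition}

\begin{condition}\label{c:stab}
For all $k\ge1$, all $F_*\in U$ with $\|F_*\|_{H^1}\le k$, and all $F\in H^1$,
\[
\|F-F_*\|\le k^{-1}\|F-F_*\|_{H^1}+e^{C_0k^\kappa}\|\G(F)-\G(F_*)\|_\Y .
\]
\end{condition}

Condition \ref{c:stab} is a logarithmic stability estimate. Condition \ref{c:cone} says, in dual form, that the effect of a high mode on the data can be imitated by low modes up to an exponentially small error. It does not ask that effect to be exponentially small itself. In a nonlinear equation it usually is not, since high modes interact to produce low ones.

\begin{theorem}\label{thm:rough}
Let Conditions \ref{c:growth}--\ref{c:stab} hold at $F_0\in H^0$, and let $\alpha>\max\{1+\frac d2,\frac{d+\kappa}2\}$. With $k_N=(\log N)^{1/\kappa}$, the posterior contracts in $H^0$ at the rate
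\begin{equation}\label{eq:eps}
\varepsilon_N=\inf_{h\in H^\alpha}\big\{\|F_0-h\|+k_N^{-\alpha}\|h\|_{H^\alpha}\big\}+k_N^{\frac{d+\kappa}2-\alpha},
\end{equation}
which tends to zero. If $F_0\in H^\beta$ with $0<\beta\le\alpha-\frac{d+\kappa}2$, then $\varepsilon_N\lesssim(\log N)^{-\beta/\kappa}$. In this case, for every $\rho>0$ there is $c>0$ such that
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\ \inf_{\widehat F}\ \sup_{\|F-F_0\|_{H^\beta}\le\rho}P_F\big(\|\widehat F-F\|\ge c(\log N)^{-\beta/\kappa}\big)\ge\tfrac12,
\end{equation}
where the infimum is over all estimators.
\end{theorem}

If $c_0$, $C_0$ and the bound on $\G'$ are uniform for $F_0$ in bounded sets, the proof is uniform over balls of $H^\beta$. The rate is then minimax optimal, although the prior depends neither on $\beta$ nor on the radius of the ball.

\subsection{Contraction for holomorphic forward maps}

We return to a general $\Theta$ and the fixed prior. Let $\cR$ be a separable Banach space, continuously embedded in $\B$, with $\Pi'(\cR)=1$. A general conditional stability estimate reads
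\begin{equation}\label{eq:omega}
\|F-F_0\|_{L^2}\le\omega(M,\|\Delta_F\|_\Y)\quad\text{whenever }\|F\|_\cR,\|F_0\|_\cR\le M,
\end{equation}
with $\omega$ nondecreasing in both arguments. The next two theorems supply the values of both arguments. Let $\phi(\epsilon)=-\log\Pi'(\|F\|_\B\le\epsilon)$.

\begin{theorem}\label{thm:holo}
Consider scheme {\rm(W)} with complex spaces $\B$ and $\Y$, and let $\Pi'$ be invariant under $F\mapsto e^{i\theta}F$ for all $\theta\in\mathbb R$. Let $\G:\Theta\to\Y$ be holomorphic and satisfy Condition \ref{c:growth}. Let $F_0\in\Theta\cap\mathcal H$, and choose $r>0$ with $\{\|F-F_0\|_\B\le2r\}\subset\Theta$. Suppose that there are complex subspaces $E_N\subset\Y$ of dimension $n_N\ge1$ such that $\operatorname{dist}(\G(F),E_N)\le1/N$ whenever $\|F-F_0\|_\B\le r$, and that
\[
R_N^2:=(n_N+1)\Big(\log N+\phi\big(r/\sqrt{n_N+1}\big)\Big)
\]
is bounded by a power of $\log N$. Then, for some $M>0$,
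\[
\Pi\big(\|F\|_\cR\le MR_N,\ \|\Delta_F\|_\Y\le N^{-1/5}\bigm|D_N\big)\to1 .
\]
In particular, under \eqref{eq:omega} the posterior contracts at the rate $\omega(MR_N,N^{-1/5})$.
\end{theorem}

No assumption is made on the derivative of $\G$, which may be degenerate at $F_0$. The existence of subspaces $E_N$ of polylogarithmic dimension is the property that Mandache \cite{Mandache} used to prove exponential \emph{instability}. Here it works in favor of consistency.

\subsection{Contraction at almost every truth}

If a prior null set of truths may be discarded, then no structure is needed. The following complement is a short consequence of Doob's theorem.

\begin{theorem}\label{thm:ae}
Let $\Pi$ be the fixed prior. Suppose that $\G$ is injective on $\Theta\cap\cR$ and maps its $\cR$-bounded subsets to bounded subsets of $\Y_1$. Then for $\Pi$-almost every $F_0$ and every $M>\|F_0\|_\cR$,
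\[
\Pi\big(\|F\|_\cR\le M,\ \|\Delta_F\|_\Y\le N^{-1/5}\bigm|D_N\big)\to1 .
\]
\end{theorem}

The exceptional set could contain the whole RKHS, as well as every function rougher than the prior draws. Theorems \ref{thm:rough} and \ref{thm:holo} concern precisely such truths.

\section{Proofs of Theorems \ref{thm:rough}, \ref{thm:holo} and \ref{thm:ae}}\label{sec:proofs}

\subsection{Preliminary results}

We use three standard facts about a centered Gaussian variable $Z$ with RKHS $\mathcal H$ \cite[Chapter 2]{GN}. First, a measurable, almost surely finite seminorm $|\cdot|$ has finite mean, $\sigma=\sup_{\|h\|_{\mathcal H}\le1}|h|$ is finite, and
\begin{equation}\label{eq:borell}
P(|Z|>E|Z|+\sigma t)\le e^{-t^2/2}.
\end{equation}
Second, $P(Z\in h+S)\ge e^{-\|h\|_{\mathcal H}^2/2}P(Z\in S)$ for $h\in\mathcal H$ and symmetric Borel sets $S$. Third, the Cameron--Martin formula and the Cauchy--Schwarz inequality give, for every Borel set $S$,
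\begin{equation}\label{eq:CM}
P(Z\in S)\ge e^{-\|h\|_{\mathcal H}^2}P(h+Z\in S)^2 .
\end{equation}

The first lemma reduces the analysis to a prior mass bound.

\begin{lemma}\label{lem:reduce}
Let Condition \ref{c:growth} hold. Suppose that $R_N\to\infty$, that $\tau_NR_N$ is bounded by a power of $\log N$, and that
\begin{equation}\label{eq:mass}
\Pi(\|\Delta_F\|_\Y\le N^{-1/2})\ge e^{-R_N^2}.
\end{equation}
Then $\Pi(S_N\mid D_N)\to0$ whenever $\Pi(S_N)\le e^{-3R_N^2}$. Moreover, $\Pi(\|\Delta_F\|_\Y>N^{-1/5}\mid D_N)\to0$.
\end{lemma}

\begin{proof}
Let $\bar\ell$ be the $\Pi$-average of $\ell_N$ over the set in \eqref{eq:mass}. By \eqref{eq:L1}, $E_{F_0}|\bar\ell|\le\frac32$. Jensen's inequality shows that, with probability tending to one,
\[
\int_\Theta e^{\ell_N}\d\Pi\ge e^{-R_N^2+\bar\ell}\ge e^{-2R_N^2}.
\]
Since $E_{F_0}\int_{S_N}e^{\ell_N}\d\Pi=\Pi(S_N)$, the first assertion follows from Markov's inequality.

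By \eqref{eq:borell}, that assertion applies to $S_N=\{\|F\|_\B>M\tau_NR_N\}$ for large $M$. Outside $S_N$, Condition \ref{c:growth} bounds $\|\Delta_F\|_{\Y_1}$ by a power of $\log N$. If also $\|\Delta_F\|_\Y>N^{-1/5}$, then \eqref{eq:L2} gives
\[
\ell_N(F)\le-\tfrac12N^{3/5}+\sqrt N\,\Xi_N(\log N)^C .
\]
As $R_N^2\le\sqrt N(\log N)^C$, the second assertion follows.
\end{proof}

The second lemma shows that the high modes can be prescribed freely while the data stay almost unchanged.

\begin{lemma}\label{lem:comp}
Let Condition \ref{c:cone} hold, let $k\ge1$, and put $\delta=C_0e^{-c_0k^\kappa}$. For every $v\perp V_k$ with $(1+C_0)\|v\|\le1$, there is $h\in V_k$ such that
\[
\|h\|\le C_0\|v\|\quad\text{and}\quad\|\G(F_0+v+h)-\G(F_0)\|_\Y\le2\delta\|v\| .
\]
\end{lemma}

\begin{proof}
We may assume $v\ne0$. For $F\in U$, consider the closed convex set
\[
\mathcal C=\{\G'(F)g+z:\ g\in V_k,\ \|g\|\le C_0\|v\|,\ \|z\|_\Y\le\delta\|v\|\}.
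\]
By Condition \ref{c:cone}, its support function at $y$ satisfies
\[
\|v\|\big(C_0\|P_k\G'(F)^*y\|+\delta\|y\|_\Y\big)\ge\|v\|\,\|(I-P_k)\G'(F)^*y\|\ge(-\G'(F)v,y)_\Y .
\]
Hence $-\G'(F)v\in\mathcal C$. In other words, there is $g\in V_k$ with
\begin{equation}\label{eq:lin}
\|g\|\le C_0\|v\|\quad\text{and}\quad\|\G'(F)(v+g)\|_\Y\le\delta\|v\| .
\end{equation}

Let $J$ be the set of $t\in[0,1]$ for which some $h\in V_k$ satisfies
\[
\|h\|\le C_0t\|v\|\quad\text{and}\quad\|\G(F_0+tv+h)-\G(F_0)\|_\Y\le2\delta t\|v\| .
\]
It contains $0$, and it is closed because $V_k$ is finite-dimensional. Suppose that $t=\max J<1$, and apply \eqref{eq:lin} at the corresponding point $F=F_0+tv+h\in U$. For small $s>0$, differentiability gives $\|\G(F+s(v+g))-\G(F)\|_\Y\le2\delta s\|v\|$. Then $h+sg$ shows that $t+s\in J$, a contradiction. Thus $1\in J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rough}}

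Density of $H^\alpha$ in $H^0$ gives $\varepsilon_N\to0$. The choice $h=P_{k_N}F_0$ in \eqref{eq:eps} gives the stated bound for $F_0\in H^\beta$. We work with two frequencies of order $k_N$,
\[
K=\Big(\frac{2\log N}{c_0}\Big)^{1/\kappa}\quad\text{and}\quad k=\Big(\frac{\log N}{10C_0}\Big)^{1/\kappa},
\]
and take $N$ large throughout. Comparing $F_0$ with a near minimizer in \eqref{eq:eps} yields
\begin{equation}\label{eq:approx}
\|(I-P_K)F_0\|+K^{-\alpha}\|P_KF_0\|_{H^\alpha}\lesssim\varepsilon_N .
\end{equation}

\medskip\noindent\underline{Step 1}. We bound the prior mass. Under $\Pi$, the variables $P_KF$ and $w=(I-P_K)F$ are independent, and $E\|w\|^2\lesssim K^{d-2\alpha}\lesssim\varepsilon_N^2$. Thus $\|w\|\le C\varepsilon_N$ with probability at least $\frac12$. For any such $w$, apply Lemma \ref{lem:comp} at the frequency $K$ to $v=w-(I-P_K)F_0$, and put $x_w=P_KF_0+h\in V_K$. By \eqref{eq:approx},
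\begin{equation}\label{eq:xw}
\|x_w+w-F_0\|\lesssim\varepsilon_N,\qquad\|x_w\|_{H^\alpha}\lesssim K^\alpha\varepsilon_N,\qquad\|\G(x_w+w)-\G(F_0)\|_\Y\le N^{-1}.
\end{equation}
Since $\G$ is Lipschitz on $U$, the inequality $\|P_KF-x_w\|_{H^\alpha}\le1/N$ implies $\|\Delta_F\|_\Y\le N^{-1/2}$. Now $\tau_N^{-1}A^{\alpha/2}P_KF$ is a standard normal vector in dimension $n=\dim V_K\lesssim K^d$. Given $w$, the probability of that inequality is therefore at least
\[
\exp\big(-\tfrac12\tau_N^{-2}\|x_w\|_{H^\alpha}^2\big)\Big(\frac{c}{N\sqrt n}\Big)^n .
\]
We have $n\log N\lesssim K^{d+\kappa}\lesssim K^{2\alpha}\varepsilon_N^2$. Integrating over $w$ proves \eqref{eq:mass} with
\[
R_N=C\tau_N^{-1}K^\alpha\varepsilon_N\gtrsim K^{(d+\kappa)/2}.
\]
Hence Lemma \ref{lem:reduce} applies.

\medskip\noindent\underline{Step 2}. We localize the posterior. Consider the seminorm
\[
|F|_K=\|P_KF\|_{H^\alpha}+K^{\alpha-1}\|(I-P_K)F\|_{H^1}.
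\]
It is at most $2\|F\|_{H^\alpha}$. Since $\alpha>1+d/2$, its mean under $\Pi'$ is $O(K^{d/2})=O(R_N)$. So \eqref{eq:borell} gives $\Pi(|F|_K>M\tau_NR_N)\le e^{-3R_N^2}$ for large $M$. By Lemma \ref{lem:reduce}, the posterior concentrates on the set where
\begin{equation}\label{eq:loc}
|F|_K\lesssim K^\alpha\varepsilon_N\quad\text{and}\quad\|\Delta_F\|_\Y\le N^{-1/5}.
\end{equation}

\medskip\noindent\underline{Step 3}. We apply the stability estimate. Let $F_*=x_0\in V_K$ be the element in \eqref{eq:xw} for $w=0$. Then $F_*\in U$, and interpolation gives
\[
\|F_*\|_{H^1}\le\|F_*\|^{1-1/\alpha}\|F_*\|_{H^\alpha}^{1/\alpha}\lesssim K\varepsilon_N^{1/\alpha}=o(k).
\]
Let $F$ satisfy \eqref{eq:loc} and put $z=F-F_*$. Splitting $z$ at the frequencies $k/2$ and $K$, we find
\[
\|z\|_{H^1}\le\tfrac k2\|z\|+(k/2)^{1-\alpha}\|P_Kz\|_{H^\alpha}+\|(I-P_K)F\|_{H^1}\le\tfrac k2\|z\|+Ck\varepsilon_N .
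\]
Condition \ref{c:stab} now yields $\|z\|\le\frac12\|z\|+C\varepsilon_N+2N^{1/10}N^{-1/5}$. Thus $\|z\|\lesssim\varepsilon_N$. As $\|F_*-F_0\|\lesssim\varepsilon_N$, the contraction rate is proved.

\medskip\noindent\underline{Step 4}. We prove \eqref{eq:lower}. Let $j$ be the first index with $\lambda_j>K^2$, so that $\lambda_j\asymp K^2$. Apply Lemma \ref{lem:comp} to $v=c_1K^{-\beta}e_j$ and put $F_1=F_0+v+h$. Then $\|F_1-F_0\|_{H^\beta}\le Cc_1\le\rho$ for small $c_1$, while $\|F_1-F_0\|\ge c_1K^{-\beta}$ by orthogonality. The Kullback--Leibler divergence between the two data laws is $\frac N2\|\Delta_{F_1}\|_\Y^2\le1/N$, so their total variation distance tends to zero. An estimator cannot be closer than $\frac12c_1K^{-\beta}$ to both $F_0$ and $F_1$, and \eqref{eq:lower} follows.\qed

\subsection{Proof of Theorem \ref{thm:holo}}

Write $n=n_N$, and let $P$ be the orthogonal projection onto $E_N$. Let $Z_0,\dots,Z_n$ be independent with law $\Pi'$, and set
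\[
Z(t)=\sum_{j=0}^nt_jZ_j,\qquad t\in\mathbb C^{n+1}.
\]
By the rotation invariance of $\Pi'$, the variable $Z(t)$ has law $\Pi'$ for each fixed $t$ with $|t|=1$.

Let $\mathcal E$ be the event that $\|Z_j\|_\B\le r/\sqrt{n+1}$ for all $j$. On $\mathcal E$ we have $\|Z(t)\|_\B\le r|t|$. Hence
\[
\Psi(t)=P\big(\G(F_0+Z(t))-\G(F_0)\big)
\]
is a holomorphic map from $\{|t|<2\}$ to $E_N\cong\mathbb C^n$, with $\Psi(0)=0$. Condition \ref{c:growth} bounds $\Psi$ independently of $N$. By Cauchy's estimate on complex lines, $\Psi$ is Lipschitz on $\{|t|\le1\}$ with a constant $L$ independent of $N$.

We claim that $\Psi$ has a zero $t_*$ with $|t_*|=1$. Otherwise its zeros in the open unit ball form a compact analytic set, which is finite. Then $0$ is an isolated zero. This is impossible for $n$ holomorphic functions of $n+1$ variables. Both facts can be found in \cite[Chapter 1]{Chirka}.

Let $S=\{F\in\Theta:\|\Delta_F\|_\Y\le N^{-1/2}\}$. If $|t|=1$ and $|t-t_*|\le1/N$, then
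\[
\|\G(F_0+Z(t))-\G(F_0)\|_\Y\le(L+2)/N,
\]
so $F_0+Z(t)\in S$ for large $N$. The unit sphere can be covered by $(3N)^{2n+2}$ caps of radius $1/N$. Each cap therefore has measure at least $(3N)^{-2n-2}$ under the uniform distribution $\nu$ on the sphere. By Fubini's theorem,
\[
\Pi'(F:F_0+F\in S)=E\,\nu\{t:F_0+Z(t)\in S\}\ge e^{-(n+1)\phi(r/\sqrt{n+1})}(3N)^{-2n-2}.
\]
Together with \eqref{eq:CM}, this gives $\Pi(S)\ge\Pi'(S)\ge e^{-CR_N^2}$. Finally, \eqref{eq:borell} gives $\Pi(\|F\|_\cR>MR_N)\le e^{-3CR_N^2}$ for large $M$, and Lemma \ref{lem:reduce} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:ae}}

Both schemes are equivalent to observing $N$ independent, identically distributed variables, and the parameter is identifiable. Fix a rational $M>0$ and put $B_M=\{F\in\Theta:\|F\|_\cR\le M\}$. Doob's theorem \cite[Section 6.2]{GV} states that the posterior probability of a fixed Borel set converges to its indicator at $\Pi$-almost every truth. Thus $\Pi(B_M\mid D_N)\to1$ for almost every $F_0\in B_M$.

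Since $\Y_1\subset\Y$ is Hilbert--Schmidt, Sudakov's inequality bounds the metric entropy of $\G(B_M)$ in $\Y$ at radius $\delta$ by $C\delta^{-2}$. So $B_M$ splits into at most $e^{C\sqrt N}$ Borel sets whose images have diameter at most $N^{-1/4}$. Those with mass below $e^{-2C\sqrt N}$ have total mass at most $e^{-C\sqrt N}$. By the Borel--Cantelli lemma, for almost every $F_0\in B_M$ and all large $N$,
\[
\Pi(F\in B_M:\|\Delta_F\|_\Y\le N^{-1/4})\ge e^{-2C\sqrt N}.
\]
Then \eqref{eq:L2} gives
\[
\Pi(F\in B_M:\|\Delta_F\|_\Y>N^{-1/5}\mid D_N)\le\exp\big(-\tfrac12N^{3/5}+C'\sqrt N(1+\Xi_N)\big)\to0 .
\]
Taking the union of the exceptional sets over rational $M$ proves the theorem.\qed

\section{Applications to nonlinear PDE inverse problems}\label{sec:app}

\subsection{Initial state of the Navier--Stokes equations}

Let $H^0$ be the space of divergence-free fields in $L^2(\mathbb T^2;\mathbb R^2)$ with mean zero, and let $\mathbb P$ be the orthogonal projection onto it. Put $A=-\Delta$ and $B(u,v)=\mathbb P(u\cdot\nabla v)$. For a known smooth force $f\in H^0$, let $u=u_F$ solve
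\[
u'+Au+B(u,u)=f,\qquad u(0)=F.
\]
Any other positive viscosity reduces to this case by scaling. Fix $T>0$ and set $\G(F)=u_F(T)$, with $\Y=L^2(\mathbb T^2;\mathbb R^2)$ and $\Y_1=H^2(\mathbb T^2;\mathbb R^2)$. Either measurement scheme may be used.

\begin{theorem}\label{thm:NS}
Let $\Pi=N(0,A^{-\alpha})$ with $\alpha>2$. For every $F_0\in H^0$ and every $\epsilon>0$,
\[
\Pi(\|F-F_0\|_{L^2}>\epsilon\mid D_N)\to0 .
\]
For $0<\beta\le\alpha-2$, the posterior contracts in $L^2$ at the rate $(\log N)^{-\beta/2}$, uniformly over balls of $H^\beta$, and this rate is minimax optimal. The same holds for the rescaled priors with $N^{-1/4}\le\tau_N\le1$.
\end{theorem}

We verify Conditions \ref{c:growth}--\ref{c:stab} with $d=\kappa=2$ and constants uniform for $F_0$ in bounded sets. The following facts are classical \cite[Chapter 2]{KS}, \cite{Temam}. On the torus,
\begin{equation}\label{eq:cancel}
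(B(w,w),w)=(B(w,w),Aw)=0 .
\end{equation}
For $F$ in a bounded subset of $H^0$, the function $b(t)=\|\nabla u_F(t)\|$ satisfies, for $0<t\le T$,
\begin{equation}\label{eq:energy}
\|u_F(t)\|^2+t\,b(t)^2+\int_0^Tb^2\d s\le C\quad\text{and}\quad b(t)^2\le\|F\|_{H^1}^2+C .
\end{equation}
For each $j$, the norm $\|u_F(T)\|_{H^j}$ is bounded by a polynomial in $\|F\|$, which gives Condition \ref{c:growth}. The map $\G$ is Fr\'echet differentiable on $H^0$, with derivative bounded on bounded sets, and $\G'(F)h=w(T)$, where
\begin{equation}\label{eq:linNS}
w'+Aw+B(u_F,w)+B(w,u_F)=0,\qquad w(0)=h .
\end{equation}

To reach all initial states of finite energy we need the following bound. It is due to Chemin and Gallagher \cite{CG}, and we include a short proof.

\begin{lemma}\label{lem:Linf}
The function $a(t)=\|u_F(t)\|_{L^\infty}$ is bounded in $L^2(0,T)$, uniformly for $F$ in bounded subsets of $H^0$.
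\end{lemma}

\begin{proof}
We estimate the three terms in Duhamel's formula. The contribution of $f$ is bounded. If $F_j$ are the dyadic frequency blocks of $F$, then $\|e^{-tA}F\|_{L^\infty}\lesssim\sum_j2^je^{-ct4^j}\|F_j\|$. The square of this function has integral at most
\[
C\sum_{i,j}\frac{2^{i+j}}{4^i+4^j}\|F_i\|\,\|F_j\|\lesssim\|F\|^2 .
\]
For the nonlinear term, use $\|e^{-tA}\mathbb P\operatorname{div}g\|_{L^\infty}\lesssim t^{-\frac12-\frac1p}\|g\|_{L^p}$ with $g=u\otimes u$. Take $p=2$ for $s<t/2$ and $p=4$ for $s>t/2$. The Gagliardo--Nirenberg inequality and \eqref{eq:energy} give $\|u(s)\|_{L^4}^2\lesssim b(s)$ and $\|u(s)\|_{L^8}^2\lesssim b(s)^{3/2}\lesssim s^{-1/4}b(s)$. The nonlinear term is thus bounded by
\[
\frac Ct\int_0^{t/2}b(s)\d s+Ct^{-1/4}\int_{t/2}^t(t-s)^{-3/4}b(s)\d s\lesssim\int_0^1(1-\sigma)^{-3/4}b(\sigma t)\d\sigma .
\]
By Minkowski's inequality, the $L^2(0,T)$ norm of the right side is at most $\|b\|_{L^2(0,T)}\int_0^1(1-\sigma)^{-3/4}\sigma^{-1/2}\d\sigma$, which is bounded.
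\end{proof}

Both remaining conditions follow from the Dirichlet quotient method of Bardos and Tartar \cite{BT}. For a nonvanishing strong solution of $z'+Az=g$, put $Q=\|\nabla z\|^2/\|z\|^2$ and $D=\|Az-Qz\|/\|z\|$. Since $(z,Az-Qz)=0$, differentiation gives
\begin{equation}\label{eq:quot}
\tfrac12Q'=-D^2+\frac{(g,Az-Qz)}{\|z\|^2},\qquad(\log\|z\|)'=-Q+\frac{(g,z)}{\|z\|^2}.
\end{equation}

\begin{lemma}\label{lem:NScone}
Condition \ref{c:cone} holds with $\kappa=2$.
\end{lemma}

\begin{proof}
The last two terms in \eqref{eq:linNS} add up to $\mathbb P\operatorname{div}(u_F\otimes w+w\otimes u_F)$. Hence $\G'(F)^*y=z(T)$, where
\[
z'+Az=g:=\mathbb P\big[(\nabla z+\nabla z^{\top})u_F(T-t)\big],\qquad z(0)=\mathbb Py .
\]
With $\tilde a(t)=a(T-t)$, we have $\|g\|\le2\tilde a\|\nabla z\|$. By density we may take $y$ smooth. Since $\tilde a\in L^2(0,T)$, the solution then belongs to $C([0,T];H^1)\cap L^2(0,T;H^2)$. We may also assume $z(T)\ne0$, so that $z$ never vanishes. From \eqref{eq:quot},
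\[
Q'\le2\tilde a^2Q\quad\text{and}\quad(\log\|z\|)'\le-\tfrac12Q+2\tilde a^2 .
\]
By Lemma \ref{lem:Linf}, the first inequality gives $Q(t)\ge cQ(T)$ for all $t\le T$. The second then gives
\[
\|z(T)\|\le Ce^{-cTQ(T)/2}\|y\|_\Y .
\]
If $\|(I-P_k)z(T)\|\le\|P_kz(T)\|$, there is nothing to prove. Otherwise $Q(T)\ge k^2/2$, and the last display bounds $\|z(T)\|$ by $Ce^{-cTk^2/4}\|y\|_\Y$.
\end{proof}

In Condition \ref{c:stab} it is essential that the constants do not depend on $F$. This is where \eqref{eq:cancel} enters, in the spirit of \cite{CFKM}.

\begin{lemma}\label{lem:NSstab}
Condition \ref{c:stab} holds with $\kappa=2$.
\end{lemma}

\begin{proof}
Let $F\ne F_*$, $u=u_{F_*}$ and $z=u_F-u$, and let $a$ and $b$ refer to $u$. Then
\[
z'+Az=g_0-B(z,z),\qquad g_0=-B(u,z)-B(z,u).
\]
By \eqref{eq:cancel}, the term $B(z,z)$ drops out of both identities in \eqref{eq:quot}. Agmon's inequality gives $\|z\|_{L^\infty}\lesssim\|z\|^{1/2}\|Az\|^{1/2}\le(D+Q)^{1/2}\|z\|$. Therefore
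\[
\|g_0\|\lesssim\big(aQ^{1/2}+bQ^{1/2}+bD^{1/2}\big)\|z\|,
\]
and Young's inequality in \eqref{eq:quot} yields $Q'\le C(a^2+b^2)Q+Cb^4$. Since $\|F_*\|_{H^1}\le k$, \eqref{eq:energy} gives $\int_0^Tb^4\d t\lesssim k^2$.

If $Q(0)>k^2$, then $\|z(0)\|\le k^{-1}\|z(0)\|_{H^1}$. Otherwise Gr\"onwall's inequality and Lemma \ref{lem:Linf} give $Q\lesssim k^2$ for as long as $z\ne0$. Moreover $|(g_0,z)|=|(B(z,z),u)|\le aQ^{1/2}\|z\|^2$, so that $(\log\|z\|)'\ge-2Q-a^2$. Thus $z$ does not vanish on $[0,T]$, and $\|z(0)\|\le e^{Ck^2}\|z(T)\|$.
\end{proof}

Theorem \ref{thm:NS} now follows from Theorem \ref{thm:rough} and Lemmas \ref{lem:NScone} and \ref{lem:NSstab}.

\begin{remark}
For every $F_0\in H^0$ and $\eta>0$, the state $u_F(T)$ is recovered in $L^2$ at the nearly parametric rate $N^{-1/2+\eta}$ under the fixed prior. Indeed, outside the set $S_N$ in the proof of Lemma \ref{lem:reduce}, interpolation with $H^j$ gives $\|\Delta_F\|_{H^2}\le(\log N)^{C_j}\|\Delta_F\|^{1-2/j}$. For large $j$, \eqref{eq:L2} then shows that, with probability tending to one, $\ell_N(F)\le-N^{2\eta}/4$ for all such $F$ with $\|\Delta_F\|>N^{-1/2+\eta}$. This outweighs $2R_N^2$, which is at most a power of $\log N$.
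\end{remark}

\begin{remark}
Nickl and Titi \cite{NT} proved logarithmic contraction for the initial state and showed that logarithmic rates cannot be avoided. Their prior is rescaled with $N$, and their truth lies in its RKHS. Theorem \ref{thm:NS} removes both requirements. It also shows that the adaptation of smooth priors known for the heat equation \cite{KVZ} persists for Navier--Stokes flows of arbitrary size.
\end{remark}

\subsection{The Calder\'on problem}

Let $\cO\subset\mathbb R^d$, $d\ge3$, be a smooth bounded domain. Fix a nonzero $\chi\in C_c^\infty(\cO;[0,1])$ with support $\mathcal K$. Let $\B$ be the space of continuous complex functions vanishing outside $\mathcal K$, with the supremum norm. For $L_0>0$ and $0<\vartheta<\pi/2$, put
\[
\Theta=\{F\in\B:\ \|\operatorname{Re}F\|_\infty<L_0,\ \|\operatorname{Im}F\|_\infty<\vartheta\}.
\]
These bounds make the admittivity $\gamma=e^F$ uniformly elliptic. They play the role of the box constraints in \cite[Section 5]{FJ} and carry no information on smoothness.

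Let $\Lambda_\gamma$ be the Dirichlet-to-Neumann map of $\nabla\cdot(\gamma\nabla u)=0$. As in \cite{AN}, we observe $\G(F)=\Lambda_\gamma-\Lambda_1$ in scheme (W), where $\Y$ is the space of Hilbert--Schmidt operators on $L^2(\partial\cO)$. Let $M_1,M_2$ be independent real Whittle--Mat\'ern processes with spectral density $(1+|\xi|^2)^{-\alpha}$.

\begin{theorem}\label{thm:EIT}
Let $\alpha\ge(d+1)^2$. In each of the following cases the posterior contracts in $L^2(\cO)$ at the rate $(\log N)^{-(\alpha-2d-3)}$.
\begin{itemize}
\item[\rm(i)] The prior is the law of $\chi(M_1+iM_2)$ conditioned on $\Theta$, and $F_0$ is any element of $\Theta$ of the form $\chi h$ with $h\in H^\alpha(\cO;\mathbb C)$. Real truths are included.
\item[\rm(ii)] The prior is the unconditioned law of $\chi M_1$ on the real functions in $\B$, and $F_0$ lies outside a prior null set.
\end{itemize}
\end{theorem}

The first lemma is a form of the observation in \cite{Mandache}. The pairing $\langle\cdot,\cdot\rangle$ is bilinear.

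\begin{lemma}\label{lem:width}
The map $\G:\Theta\to\Y$ is holomorphic. There is a real orthonormal basis $(\psi_j)$ of $L^2(\partial\cO)$ such that, uniformly over $F\in\Theta$,
\[
|\langle\G(F)\psi_j,\psi_l\rangle|\lesssim\exp\big(-cj^{\frac1{d-1}}-cl^{\frac1{d-1}}\big).
\]
\end{lemma}

\begin{proof}
Let $E\psi\in L^2(\mathcal K)^d$ be the gradient of the harmonic extension of $\psi$. For $p\in L^2(\mathcal K)^d$, put $T_Fp=(\gamma-1)(p+\nabla w)$, where $w\in H_0^1(\cO)$ solves $\nabla\cdot(\gamma\nabla w)=-\nabla\cdot((\gamma-1)p)$. By the Lax--Milgram theorem, $T_F$ is uniformly bounded on $L^2(\mathcal K)^d$ and depends holomorphically on $F\in\Theta$. Integration by parts gives
\[
\langle\G(F)\psi,\psi'\rangle=\int_{\mathcal K}T_FE\psi\cdot E\psi'\d x .
\]
Cover $\mathcal K$ by finitely many small balls, and in each of them replace the harmonic extension by its Taylor polynomial of degree $n$. These polynomials are harmonic, so this approximates $E$ within $C2^{-n}$ by an operator of rank $O(n^{d-1})$. The $j$th singular value of $E$ is therefore $O(\exp(-cj^{1/(d-1)}))$. Take for $(\psi_j)$ an eigenbasis of $E^*E$.
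\end{proof}

The second lemma is Alessandrini's stability estimate \cite{Al}, with an exponent that grows with the smoothness as in \cite{Novikov}. We give the proof because we need the dependence on the radius. Put $s=\lfloor d/2\rfloor+1$.

\begin{lemma}\label{lem:EITstab}
Let $m\ge s+2$ be an integer. There is $C>0$ such that for all $M\ge1$, all $F_1,F_2\in\Theta$ with $\|F_i\|_{H^m}\le M$, and all $k\ge CM^{(s+2)/m}$,
\[
\|F_1-F_2\|_{L^2}\le CMk^{2+\frac d2-m}+e^{Ck}\|\G(F_1)-\G(F_2)\|_\Y .
\]
\end{lemma}

\begin{proof}
Put $\sigma_i=e^{F_i/2}$ and $q_i=\Delta\sigma_i/\sigma_i=\frac12\Delta F_i+\frac14\nabla F_i\cdot\nabla F_i$. As $F_i$ is uniformly bounded, the Gagliardo--Nirenberg inequalities give $\|q_i\|_{H^j}\lesssim\|F_i\|_{H^{j+2}}$ for integers $0\le j\le m-2$. Interpolating between $L^2$ and $H^m$, we obtain
\[
\|q_i\|_{H^{m-2}}\lesssim M\quad\text{and}\quad\|q_i\|_{H^s}\lesssim M^{(s+2)/m}.
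\]

We use the following result of Sylvester and Uhlmann \cite{SU}, whose Neumann series proof applies equally to complex potentials. If $\zeta\in\mathbb C^d$, $\zeta\cdot\zeta=0$ and $|\zeta|\ge C(1+\|q\|_{H^s})$, then $\Delta v=qv$ has a solution $v=e^{\zeta\cdot x}(1+r)$ in $\cO$ with $\|r\|_{H^s}\le C\|q\|_{H^s}/|\zeta|$.

Let $|\xi|\le k$. Since $d\ge3$, there are such vectors $\zeta_1,\zeta_2$ of length $k$ with $\zeta_1+\zeta_2=-i\xi$. Let $v_1,v_2$ be the corresponding solutions for $q_1,q_2$. Put $h=q_1-q_2$ and $\delta=\|\G(F_1)-\G(F_2)\|_\Y$. Because $\sigma_i=1$ near $\partial\cO$, Green's identity gives
\[
\Big|\int_\cO hv_1v_2\d x\Big|=|\langle(\G(F_1)-\G(F_2))v_1,v_2\rangle|\le e^{Ck}\delta .
\]
Here $v_1v_2=e^{-i\xi\cdot x}(1+\varrho)$, and $\varrho$ extends to $\mathbb R^d$ with $\|\widehat\varrho\|_{L^1}\lesssim\|\varrho\|_{H^s}\lesssim M^{(s+2)/m}/k$. If the constant in the lower bound on $k$ is large enough, it follows that
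\[
|\widehat h(\xi)|\le e^{Ck}\delta+\tfrac12\|\widehat h\|_\infty,\qquad|\xi|\le k .
\]
For $|\xi|>k$ we have $|\widehat h(\xi)|\les\!\!\!\;Mk^{2-m}$, since $h$ has compact support. Hence $\|\widehat h\|_\infty\lesssim e^{Ck}\delta+Mk^{2-m}$. Splitting Plancherel's formula at $|\xi|=k$ gives
\[
\|h\|_{L^2}\lesssim e^{Ck}\delta+Mk^{2+\frac d2-m}.
\]
Finally, $w=F_1-F_2\in H_0^1(\cO)$ solves $\nabla\cdot(\sigma_1\sigma_2\nabla w)=2\sigma_1\sigma_2h$, and $\operatorname{Re}(\sigma_1\sigma_2)\ge e^{-L_0}\cos\vartheta$. Testing with $\overline w$ gives $\|w\|_{L^2}\lesssim\|h\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EIT}]
Define $\Y_1$ by $\|T\|_{\Y_1}^2=\sum_{j,l}(jl)^2|\langle T\psi_j,\psi_l\rangle|^2$. Its embedding into $\Y$ is Hilbert--Schmidt, and Lemma \ref{lem:width} gives Condition \ref{c:growth} with $p=0$. Let $m$ be the largest integer below $\alpha-d/2$, and let $\cR=H^m(\cO)\cap\B$. This space carries both priors.

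Consider case (i). The RKHS is $\{\chi h:h\in H^\alpha(\cO;\mathbb C)\}$, and $\phi(\epsilon)\lesssim\epsilon^{-2d/(2\alpha-d)}$ by \cite[Lemma 3]{VZ}. By Lemma \ref{lem:width}, we may take for $E_N$ the operators with $\langle T\psi_j,\psi_l\rangle=0$ unless $j,l\le C(\log N)^{d-1}$. Then $n_N\lesssim(\log N)^{2d-2}$. Since $(2d-2)d\le2\alpha-d$, we obtain $\phi(r/\sqrt{n_N+1})\lesssim\log N$ and $R_N\lesssim(\log N)^{d-1/2}$. By Theorem \ref{thm:holo}, the posterior concentrates on the set where
\[
\|F\|_{H^m}\le C(\log N)^{d-1/2}\quad\text{and}\quad\|\Delta_F\|_\Y\le N^{-1/5}.
\]
Apply Lemma \ref{lem:EITstab} with $M=C(\log N)^{d-1/2}$ and $k=c\log N$, where $c$ is so small that $e^{Ck}\le N^{1/10}$. The lower bound on $k$ holds for large $N$, because
\[
m\ge d^2+\tfrac32d>(d-\tfrac12)(\tfrac d2+3)\ge(d-\tfrac12)(s+2).
\]
We obtain $\|F-F_0\|_{L^2}\lesssim(\log N)^{\frac32(d+1)-m}$. As $m\ge\alpha-\frac d2-1$, this is at most the stated rate.

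In case (ii), each ball of real functions in $\cR$ lies in $\Theta$ for a suitable $L_0$. Lemma \ref{lem:width} shows that $\G$ is bounded in $\Y_1$ on such balls, and Lemma \ref{lem:EITstab} with $k\to\infty$ shows that it is injective. Theorem \ref{thm:ae} and Lemma \ref{lem:EITstab}, now with fixed $M$ and $k=c\log N$, give the rate $(\log N)^{2+d/2-m}$. This is again at most the stated one.
\end{proof}

\begin{remark}
Abraham and Nickl \cite{AN} obtained a logarithmic rate for real conductivities with a rescaled prior, and showed that the minimax rate is logarithmic. Theorem \ref{thm:EIT} needs no rescaling. We do not claim that its exponent or its lower bound on $\alpha$ is sharp. The imaginary part of the prior is used only to produce the zero $t_*$ in the proof of Theorem \ref{thm:holo}, and a real analytic map need not have such a zero. This is why case (ii) is limited to almost every truth.
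\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AN} K. Abraham and R. Nickl. On statistical Calder\'on problems. \emph{Math. Stat. Learn.}, 2, 2019.
\bibitem{ASZ} S. Agapiou, A. M. Stuart, and Y.-X. Zhang. Bayesian posterior contraction rates for linear severely ill-posed inverse problems. \emph{J. Inverse Ill-Posed Probl.}, 22, 2014.
\bibitem{Al} G. Alessandrini. Stable determination of conductivity by boundary measurements. \emph{Appl. Anal.}, 27, 1988.
\bibitem{BT} C. Bardos and L. Tartar. Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines. \emph{Arch. Ration. Mech. Anal.}, 50, 1973.
\bibitem{CG} J.-Y. Chemin and I. Gallagher. On the global wellposedness of the 3-D Navier--Stokes equations with large initial data. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 39, 2006.
\bibitem{Chirka} E. M. Chirka. \emph{Complex Analytic Sets}. Kluwer, 1989.
\bibitem{CFKM} P. Constantin, C. Foias, I. Kukavica, and A. J. Majda. Dirichlet quotients and 2D periodic Navier--Stokes equations. \emph{J. Math. Pures Appl.}, 76, 1997.
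\bibitem{CDRS} S. L. Cotter, M. Dashti, J. C. Robinson, and A. M. Stuart. Bayesian inverse problems for functions and applications to fluid mechanics. \emph{Inverse Problems}, 25, 2009.
\bibitem{DS} M. M. Dunlop and A. M. Stuart. The Bayesian formulation of EIT: analysis and algorithms. \emph{Inverse Probl. Imaging}, 10, 2016.
\bibitem{FJ} Y. Fan and B. Jin. On the consistency of the posterior distribution for nonlinear PDE parameter identification. Preprint, arXiv, January 2026.
\bibitem{FST} C. Foias, G. R. Sell, and R. Temam. Inertial manifolds for nonlinear evolutionary equations. \emph{J. Differential Equations}, 73, 1988.
\bibitem{FKW} T. Furuya, P.-Z. Kow, and J.-N. Wang. Consistency of the Bayes method for the inverse scattering problem. \emph{Inverse Problems}, 40, 2024.
\bibitem{GV} S. Ghosal and A. van der Vaart. \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge University Press, 2017.
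\bibitem{GN} E. Gin\'e and R. Nickl. \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press, 2016.
\bibitem{Jambhale} A. Jambhale. Posterior consistency under dependent errors in non-linear inverse problems with applications to time evolution equations. Preprint, arXiv:2610.07240, 2026.
\bibitem{Klartag} B. Klartag. Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets. \emph{J. Geom. Anal.}, 28, 2018.
\bibitem{KVZ} B. T. Knapik, A. W. van der Vaart, and J. H. van Zanten. Bayesian recovery of the initial condition for the heat equation. \emph{Comm. Statist. Theory Methods}, 42, 2013.
\bibitem{KS} S. Kuksin and A. Shirikyan. \emph{Mathematics of Two-Dimensional Turbulence}. Cambridge University Press, 2012.
\bibitem{LZJ} H. Lu, S. Zu, and J. Jia. Posterior consistency for recovering initial states in nonlinear subdiffusion equations. Preprint, arXiv:2608.26536, 2026.
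\bibitem{Mandache} N. Mandache. Exponential instability in an inverse problem for the Schr\"odinger equation. \emph{Inverse Problems}, 17, 2001.
\bibitem{MNP} F. Monard, R. Nickl, and G. P. Paternain. Consistent inversion of noisy non-Abelian X-ray transforms. \emph{Comm. Pure Appl. Math.}, 74, 2021.
\bibitem{Nickl} R. Nickl. \emph{Bayesian Non-linear Statistical Inverse Problems}. EMS Press, 2023.
\bibitem{NT} R. Nickl and E. S. Titi. On posterior consistency of data assimilation with Gaussian process priors: the 2D Navier--Stokes equations. \emph{Ann. Statist.}, 52, 2024.
\bibitem{Novikov} R. G. Novikov. New global stability estimates for the Gel'fand--Calderon inverse problem. \emph{Inverse Problems}, 27, 2011.
\bibitem{SS} F. Seizilles and M. Siebel. Posterior contraction under misspecification and heteroscedasticity in non-linear inverse problems. Preprint, arXiv:2603.28177, 2026.
\bibitem{SU} J. Sylvester and G. Uhlmann. A global uniqueness theorem for an inverse boundary value problem. \emph{Ann. of Math.}, 125, 1987.
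\bibitem{Temam} R. Temam. \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}. Springer, second edition, 1997.
\bibitem{VZ} A. van der Vaart and H. van Zanten. Information rates of nonparametric Gaussian process methods. \emph{J. Mach. Learn. Res.}, 12, 2011.
\end{thebibliography}

\end{document}
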